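# Exact coverage of confidence regions for combinations of excursion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maullin-Sapey and Telschow bounded the asymptotic coverage of confidence regions for combinations of excursion sets from above and below. Their bounds differ in general. We determine the asymptotic coverage of plug-in regions for every Boolean combination of arbitrary bounded signals. At almost every threshold vector the limit is given by an explicit supremum of the noise. For signals definable in an o-minimal structure it exists at every threshold. We give a bootstrap that is asymptotically exact for all continuous subanalytic signals, and another that is valid for all bounded signals. Finally, we show that the coverage can fail to converge for a $C^\infty$ signal, and that no critical value is both consistent for all piecewise linear signals and valid for all continuous ones.

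## 1. Setting and previous results

Let $X,S$ be nonempty sets, and let $\mathbb D=\ell^\infty(X,\mathbb R^m)$ with norm $\|g\|=\sup_x\max_i|g_i(x)|$. A signal $\gamma\in\mathbb D$ is estimated by $\hat\gamma_n$. Throughout we assume

$$G_n:=\tau_n^{-1}(\hat\gamma_n-\gamma)\rightsquigarrow G\quad\text{in }\mathbb D,\qquad 0<\tau_n\to0. \tag{A}$$

Here $G$ has a tight Borel law $Q$, whose (separable) support is denoted $B$. Weak convergence is as in [17], and our limit statements hold for both inner and outer probability. "Gaussian" means centred Gaussian.

Let $\Phi:\mathbb D\to\ell^\infty(S)$ be $L$-Lipschitz, and put $\mu=\Phi(\gamma)$ and $\hat\mu_n=\Phi(\hat\gamma_n)$. For $q\ge0$ the coverage event is

$$C_n(q):\qquad \{\hat\mu_n>q\tau_n\}\subseteq\{\mu>0\}\quad\text{and}\quad\{\hat\mu_n<-q\tau_n\}\subseteq\{\mu<0\}.$$

The main case is the **formula model**: $X=S$ and $\mu=\phi(\gamma-c)$, where $c\in\mathbb R^m$ is a threshold vector and $\phi$ is built from the coordinates by $\min$, $\max$ and sign changes. It describes all Boolean combinations of excursion sets. For example, $\min_i x_i$ gives the intersection, and $\max\{\min(-x_1,x_2),\min(x_1,-x_2)\}$ gives the symmetric difference.

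**Previous results.** For one continuous signal the limiting coverage is known [15, 16]. For intersections and unions it was found in [13], assuming $C^1$ signals and estimators, nonvanishing gradients and local topological conditions.

The most general result for combinations is Theorem 6 of Maullin-Sapey and Telschow [14]. Suppose that $\tau_n^{-1}(\hat\mu_n-\mu)$ has a piecewise continuous pointwise limit $H$ and lies between two processes that "converge with restraint". Then

$$P(\overline T<q)\le\liminf_n P(C_n(q))\le\limsup_n P(C_n(q))\le P\Big(\sup_{\mu=0}|H|\le q\Big). \tag{1}$$

Here $\overline T$ is a supremum of the continuous pieces of the two confining limits over one-sided generalized zero sets of $\mu$. The hypotheses are verified in [14] for continuous signals and three cases: the absolute value, intersections (and unions), and the symmetric difference of two sets. In the last two cases, equality in (1) is obtained only under further conditions (C1–C2 and S1–S3 there). Estimation of $q$ is not analysed in [14].

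In econometrics, Bugni [4] treats one of the two inclusions for intersections. Loh [12] obtains exact limits for minimax test statistics under convexity, a polynomial minorant, or continuity of a contact set.

**What is new.** Theorem 1 replaces (1) by an exact description, for every formula and every bounded signal. Theorems 2 and 3 give convergence without restraint, transversality or conditions like C1–C2 and S1–S3. Theorem 4 gives data-driven critical values, and Theorem 5 shows what cannot be improved.

The bounds (1) are stated for abstract estimators. We treat Lipschitz plug-in estimators, which include every application in [14]. Theorem 5(a) shows that under the hypotheses of [14] alone, both bounds in (1) can be attained.

## 2. Results

For $t>0$ and $\eta\ge0$ define

$$\Psi_{t,\eta}(g)=t^{-1}\sup\big\{(\sigma\,\Phi(\gamma+tg)(s))_+ : s\in S,\ \sigma=\pm1,\ \sigma\mu(s)\le\eta\big\},\qquad \Psi_t=\Psi_{t,0}.$$

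These functionals are $L$-Lipschitz, and $0\le\Psi_t(g)\le L\|g\|$. Directly from the definitions,

$$C_n(q)=\{T_n\le q\},\qquad T_n:=\Psi_{\tau_n}(G_n).$$

As in [9], we study the statistic itself, which avoids the non-uniform convergence of $\tau_n^{-1}(\hat\mu_n-\mu)$.

### 2.1 Arbitrary signals

In the formula model, fix a compact metric space $\bar S$ in which $S$ is dense (possibly after identifying points) and on which $\gamma$ and all $g\in B$ are continuous. One always exists: for a dense sequence $(g^k)$ in $B$, take the closure of the image of $s\mapsto(\gamma(s),g^1(s),g^2(s),\dots)$ in $(\mathbb R^m)^{\mathbb N}$. Thus discontinuous signals and noise are allowed. In the applications of [14] one can take $\bar S=S$.

The formula $\phi$ extends continuously to $[-\infty,\infty]^m$. Let $K_t$ be the closure of

$$\big\{(s,(\gamma(s)-c)/t,\sigma): s\in S,\ \sigma\mu(s)\le0\big\}$$

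in the compact space $\bar S\times[-\infty,\infty]^m\times\{\pm1\}$. Let $\mathcal K$ be the set of cluster points of $(K_{\tau_n})$ in the Hausdorff metric, and put

$$\Psi_K(g)=\max_{(s,y,\sigma)\in K}\big(\sigma\phi(y+g(s))\big)_+ .$$

Limits of rescaled graphs were used for specification tests by Bugni, Canay and Shi [5].

**Theorem 1 (every threshold).** *In the formula model, every subsequence of $(T_n)$ has a weakly convergent subsequence. The limit laws are exactly those of $\Psi_K(G)$, $K\in\mathcal K$.*

*If $G$ is Gaussian and $G(s)$ has nonsingular covariance for all $s\in\bar S$, then for every $q>0$ the cluster points of $P(C_n(q))$ are exactly the numbers $P(\Psi_K(G)\le q)$, $K\in\mathcal K$.*

For $a,b\in\{-1,0,1\}^m$ write $a\preceq b$ if $b_i=a_i$ whenever $a_i\neq0$. Call a pair $(i,\varepsilon)$, with $\varepsilon=\pm1$, **pivotal at $b$** if there is $a\succeq b$ with

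$$a_i=0,\qquad \phi(a)=0,\qquad \phi(a+\varepsilon e_i)\ne0 .$$

With an empty supremum equal to $0$, define

$$\Lambda(g)=\sup\big\{(\varepsilon g_i(s))_+ : s\in\bar S,\ (i,\varepsilon)\text{ pivotal at }\operatorname{sgn}(\gamma(s)-c)\big\}.$$

Call $\phi$ **hazard-free** if every $a\in\{-1,0,1\}^m$ with $\phi(a)=0$ has completions $d^\pm\succeq a$ in $\{\pm1\}^m$ with $\phi(d^\pm)=\pm1$. The usual formulas for intersection, union and symmetric difference are hazard-free. Every nonconstant Boolean function has a hazard-free formula, namely the disjunction of all its prime implicants [11].

**Theorem 2 (almost every threshold).** *In the formula model there is a Lebesgue null set $E\subset\mathbb R^m$, depending only on $\gamma$ and $\bar S$, with the following property. If $c\notin E$, and either $\bar S=S$ or $\phi$ is hazard-free, then $T_n\rightsquigarrow\Lambda(G)$. If also $G$ is Gaussian, then*

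$$P(C_n(q))\to P(\Lambda(G)\le q)\qquad\text{for every }q>0.$$

For the symmetric difference, $\Lambda(G)=\max_i\sup_{\gamma_i=c_i}|G_i|$. For the intersection, the $i$th supremum is restricted further to the points where $\gamma_j\ge c_j$ for all $j$.

### 2.2 Tame signals

The set $E$ can contain thresholds of interest, such as the level of a plateau or of a tangency. The next theorem covers these too, and it allows a general $\Phi$.

Let $S\subset\mathbb R^d$. Call $(\Phi,\gamma)$ **tame** if there is a set $\mathcal P\subset\mathbb D$ whose closure contains $B$ such that, for every $p\in\mathcal P$, the function

$$F_p(s,t)=\Phi(\gamma+tp)(s),\qquad (s,t)\in S\times[0,1],$$

is definable in an o-minimal expansion of the real field [7]. Call it **strongly tame** if, in addition, $S$ is compact and each $F_p$ is continuous and globally subanalytic.

The noise need not be smooth or definable. If $X$ is a compact semialgebraic set and $G$ has continuous paths, we can take $\mathcal P$ to be the polynomial maps, by Stone–Weierstrass. Then any bounded definable $\gamma$ is tame for every formula and every $c$. Any real-analytic or continuous semialgebraic $\gamma$, such as a spline, is strongly tame.

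The same holds if $\phi$ is any semialgebraic Lipschitz function. It also holds for sets defined with quantifiers, such as

$$\Phi(\gamma)(s)=\sup_{u\in A}\inf_{v\in A'}\phi(\gamma(s,u,v)-c),$$

where $X=S\times A\times A'$ is compact and semialgebraic.

**Theorem 3 (tame signals).** *If $(\Phi,\gamma)$ is tame, then $\Psi(g)=\lim_{t\downarrow0}\Psi_t(g)$ exists for every $g\in B$, and $T_n\rightsquigarrow\Psi(G)$. If $G$ is Gaussian, possibly degenerate, then*

$$P(C_n(q))\to P(\Psi(G)\le q)\qquad\text{for every }q>0.$$

**Example.** Take the symmetric difference with $\gamma(s)=(2|s|,s)$ on $[-2,2]$, $c=0$ and continuous $G$. This is the signal for which restraint fails in [14, Example 10]. With $Z=G(0)$, the limit is

$$\Psi(G)=\sup_{r\ge0}\max\big\{\phi(Z_1+2r,Z_2+r),\,-\phi(Z_1+2r,Z_2-r)\big\}.$$

For $u,v>0$ we have

$$\sup_{r\ge0}\min(a-ur,\,b+vr)=\min\Big(a,\frac{va+ub}{u+v}\Big). \tag{2}$$

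Hence

$$\Psi(G)=\max\Big\{\min\Big(-Z_1,\frac{2|Z_2|-Z_1}3\Big),\ \min\Big(|Z_2|,\frac{2|Z_2|+Z_1}3\Big)\Big\}.$$

The limit depends on the ratio of the slopes of the two signals, which does not enter (1).

### 2.3 Data-driven critical values

Let $\hat Q_n$ be data-dependent Borel laws on $\mathbb D$ such that

$$d_{BL}(\hat Q_n,Q)\to0\quad\text{in outer probability}, \tag{B}$$

where $d_{BL}$ is the bounded-Lipschitz distance. This is ordinary bootstrap consistency for $G_n$; see [17, §3.6]. Choose positive $\eta_n,\kappa_n\to0$ with

$$\eta_n/\tau_n\to\infty,\qquad \eta_n^{a}/\kappa_n\to0\ \text{ for every }a>0. \tag{3}$$

For $\tau_n=n^{-1/2}$ one may take $\eta_n=n^{-1/2}\log n$ and $\kappa_n=1/\log n$.

Let $\hat q_n$ be the $(1-\alpha)$-quantile under $\hat Q_n$ of

$$\hat\Psi_n(g)=\kappa_n^{-1}\sup\big\{(\sigma\,\Phi(\hat\gamma_n+\kappa_ng)(s))_+ : \sigma\hat\mu_n(s)\le\eta_n\big\}.$$

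This is a numerical derivative in the spirit of [8, 10]. The step $\kappa_n$ decays more slowly than any power, to absorb the error from estimating the sets $\{\sigma\mu\le0\}$.

In the formula model we also use a rule modelled on moment selection [1]. Let $\theta_r(u)=\operatorname{sgn}(u)1\{|u|>r\}$, applied coordinatewise, and put

$$\Lambda_r^\gamma(g)=\sup\big\{(\varepsilon g_i(s))_+ : s\in S,\ (i,\varepsilon)\text{ pivotal at }\theta_r(\gamma(s)-c)\big\}.$$

Let $\tilde q_n$ be the $(1-\alpha)$-quantile of $\Lambda^{\hat\gamma_n}_{\eta_n}$ under $\hat Q_n$.

**Theorem 4 (calibration).** *Let $G$ be Gaussian and $0<\alpha<1/2$, and assume (B) and (3).*

*(a) Suppose that $(\Phi,\gamma)$ is strongly tame, or that the hypotheses of Theorem 2 hold. Then $\hat q_n$ converges in outer probability to the $(1-\alpha)$-quantile $q_\alpha$ of the limit law of $T_n$. If $q_\alpha>0$, then $P(C_n(\hat q_n))\to1-\alpha$.*

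*(b) In the formula model, suppose $\inf_{s,i}\operatorname{Var}G_i(s)>0$. Then for every formula, threshold and signal,*

$$\liminf_n P(C_n(\tilde q_n))\ge1-\alpha.$$

*This remains true if $\gamma$ is replaced, in (A) and in $C_n$, by an arbitrary sequence $\gamma^{(n)}\in\mathbb D$. For fixed $\gamma$ satisfying the hypotheses of Theorem 2, the coverage tends to $1-\alpha$ if $q_\alpha>0$.*

In the formula model, $q_\alpha>0$ as soon as $\mu(s_0)=0$ at some point where all $G_i(s_0)$ have positive variance. Indeed $|\phi(y)|\ge\min_i|y_i|$, so $\liminf_{t\downarrow0}\Psi_t(G)\ge\min_i|G_i(s_0)|>0$ almost surely.

### 2.4 Sharpness

Let $S=[0,1]$, $m=2$, $\phi=\min$ and $c=0$. Let $G_1,G_2$ be independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-|s-s'|}$. We observe $n$ independent copies of $\gamma+G$, with mean $\hat\gamma_n$, and $\tau_n=n^{-1/2}$. Write $N$ for the standard normal distribution function.

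**Theorem 5 (sharpness).** *In this model the following hold.*

*(a) There is a $C^\infty$ signal such that, for every $q>0$, the cluster points of $P(C_n(q))$ fill the interval*

$$\big[N(q)(2N(q)-1),\ 2N(q)-1\big].$$

*Its endpoints are the two bounds in (1).*

*(b) Let $0<\alpha<1$, and let $\check q_n\ge0$ be any measurable function of the sample. Suppose that for every continuous piecewise linear signal, $\check q_n$ converges in probability to the $(1-\alpha)$-quantile of the limit law of $T_n$. Then there is a fixed continuous signal with $\liminf_n P(C_n(\check q_n))<1-\alpha$.*

By (a), the null set in Theorem 2 cannot be removed, and smoothness cannot replace tameness in Theorem 3. By (b), no single rule has the guarantees of both parts of Theorem 4. Loh [12, Appendix F] shows in his setting that pointwise exactness can conflict with *uniform* validity. In (b), validity fails at a fixed signal.

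## 3. Two lemmas

Write $q(f)$ for the $(1-\alpha)$-quantile of $f(G)$. For Gaussian $G$ we use two standard facts [2]: $B$ is the closure of the Cameron–Martin space, and translations by that space preserve $Q$-null sets.

**Lemma 1.** *Let $f_n:\mathbb D\to\mathbb R$ be $L$-Lipschitz and converge pointwise on $B$ to $f$. Then $f_n(G_n)\rightsquigarrow f(G)$. If $G$ is Gaussian and (B) holds, the $(1-\alpha)$-quantile of $f_n$ under $\hat Q_n$ tends to $q(f)$ in outer probability.*

*Proof.* If $g_n\to g\in B$, then $f_n(g_n)\to f(g)$. The extended continuous mapping theorem [17, Theorem 1.11.1] gives the first claim.

In the Gaussian case $B$ is connected, so the support of $f(G)$ is an interval and its $(1-\alpha)$-quantile is unique. By the first claim, the quantiles of $f_n$ under deterministic laws $Q_n$ converge to $q(f)$ whenever $d_{BL}(Q_n,Q)\to0$, and likewise along subsequences. So for each $\delta>0$ there are $\beta>0$ and $n_0$ such that $n\ge n_0$ and $d_{BL}(Q',Q)<\beta$ put the quantile of $f_n$ under $Q'$ within $\delta$ of $q(f)$. Apply this to $Q'=\hat Q_n$. ∎

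Our limit functionals need not be convex, so the usual results on atoms of Gaussian suprema do not apply. We use a fibering argument in the style of [6].

**Lemma 2.** *Let $G$ be Gaussian, $f:B\to\mathbb R$ Lipschitz, and $q>0$. Suppose that for every $g\in B$ with $f(g)=q$ there is $h\in B$ with $f(g+th)\ge q+t$ for all $t>0$. Then $P(f(G)=q)=0$. In particular, this holds if $f$ is positively homogeneous.*

*Proof.* Choose a sequence $(h_j)$ in the Cameron–Martin space that is dense in $B$. Since $f$ is Lipschitz, the closed sets

$$A_j=\{g\in B: f(g)=q,\ f(g+th_j)\ge q+t/2\text{ for all }t>0\}$$

cover $\{f=q\}$. The translates $A_j+th_j$, $t\in\mathbb R$, are pairwise disjoint. If $Q(A_j)>0$, these uncountably many sets would all have positive measure, which is impossible. For homogeneous $f$, take $h=g/q$. ∎

## 4. Proofs of Theorems 1 and 2

Induction on the formula gives three facts.

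- **(F1)** $\phi$ is positively homogeneous and 1-Lipschitz for the maximum norm.
- **(F2)** $\phi$ commutes with every odd nondecreasing map applied coordinatewise, in particular with $\theta_r$ and $\operatorname{sgn}=\theta_0$.
- **(F3)** If $a\preceq b$ and $\phi(a)\ne0$, then $\phi(b)=\phi(a)$.

**Proof of Theorem 1.** For $g\in B$, the map $(s,y,\sigma)\mapsto(\sigma\phi(y+g(s)))_+$ is continuous into $[0,\infty]$. By homogeneity, $\Psi_t(g)$ is its maximum over $K_t$. If $K_{\tau_n}\to K$ along a subsequence, then $\Psi_{\tau_n}\to\Psi_K$ on $B$, and Lemma 1 gives $T_n\rightsquigarrow\Psi_K(G)$ along it. The nonempty compact subsets of a compact metric space form a compact space in the Hausdorff metric. So every subsequence has a further subsequence of this kind, which proves the first part.

For the second part it suffices to show that $\Psi_K(G)$ has no atom at $q>0$. Let $\Psi_K(g)=q$ be attained at $(s,y,\sigma)$, and put $z=y+g(s)$. Since $G(s)$ is nondegenerate and $B$ is linear, some $h\in B$ has $h(s)=\operatorname{sgn}z$. By (F2) applied to $u\mapsto u+t\operatorname{sgn}u$,

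$$\Psi_K(g+th)\ge\sigma\phi(z+t\operatorname{sgn}z)=q+t.$$

Lemma 2 applies. ∎

A pair that is pivotal at $b$ is pivotal at every $b'\preceq b$. Also $\theta_{r'}(x')\preceq\theta_r(x)$ whenever $|x'-x|_\infty\le r'-r$. Consequently

$$\|\gamma'-\gamma\|\le r'-r\quad\Longrightarrow\quad\Lambda_r^\gamma\le\Lambda_{r'}^{\gamma'}. \tag{4}$$

**Lemma 3.** *For all $g\in\mathbb D$ and $r\ge\eta+2t\|g\|$,*

$$\Psi_{t,\eta}(g)\le\eta/t+\Lambda_r^\gamma(g).$$

*Moreover, $\Lambda_r^\gamma(g)\to\Lambda(g)$ as $r\downarrow0$ for every $g\in B$.*

*Proof.* Let $x=\gamma(s)-c$ satisfy $\sigma\phi(x)\le\eta$, and suppose that $v:=\sigma\phi(x+tg(s))>\eta$. By (F1), $v\le\eta+t\|g\|$. Take $u\in(\eta,v)$ and set

$$b=\theta_u(x+tg(s)),\qquad d=\theta_\eta(x).$$

By (F2), $\phi(b)=\sigma$ and $\phi(d)\neq\sigma$. Let $a^0_j=b_j$ if $b_j=d_j$, and $a^0_j=0$ otherwise. Then $a^0\preceq b$ and $a^0\preceq d$, so (F3) forces $\phi(a^0)=0$. If $|x_j|>r$, then $b_j=d_j=\operatorname{sgn}x_j$. Hence $\theta_r(x)\preceq a^0$.

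Pass from $a^0$ to $b$ by filling in one entry at a time. Let $i$ be the entry at which $\phi$ first becomes nonzero, and let $\varepsilon=b_i$. Then $(i,\varepsilon)$ is pivotal at $\theta_r(x)$. Since $b_i=\varepsilon\ne d_i$, we have $\varepsilon(x_i+tg_i(s))>u$ and $\varepsilon x_i\le\eta$. Therefore

$$u<\eta+t\varepsilon g_i(s)\le\eta+t\Lambda_r^\gamma(g).$$

Letting $u\uparrow v$ proves the inequality.

Now let $g\in B$ and $r>0$. If $s'\in S$ is close enough to $s\in\bar S$, then $\theta_r(\gamma(s')-c)\preceq\operatorname{sgn}(\gamma(s)-c)$. Hence $\Lambda_r^\gamma(g)\ge\Lambda(g)$.

Conversely, let $r_k\to0$ and $s_k\to s$. Then eventually $\operatorname{sgn}(\gamma(s)-c)\preceq\theta_{r_k}(\gamma(s_k)-c)$, so a pair pivotal at the latter vector is pivotal at the former. Compactness of $\bar S$ and continuity of $g$ give $\limsup_{r\downarrow0}\Lambda_r^\gamma(g)\le\Lambda(g)$. ∎

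The next lemma plays the role of Sard's theorem, but needs no smoothness.

**Lemma 4.** *There is a null set $E\subset\mathbb R^m$ such that the following holds for $c\notin E$. For every $s\in\bar S$ and $a\succeq\operatorname{sgn}(\gamma(s)-c)$, every neighbourhood of $s$ contains a point $s'\in\bar S$ with $\operatorname{sgn}(\gamma(s')-c)=a$.*

*Proof.* Let $U$ range over the closed balls of positive rational radius centred in a countable dense subset of $\bar S$. For $I\subseteq\{1,\dots,m\}$, $j\in I$ and $\varepsilon=\pm1$, consider

$$\big\{c: c_I\in\gamma_I(U),\ \ (c+u\varepsilon e_j)_I\notin\gamma_I(U)\text{ for all }u>0\big\}.$$

Since $\gamma_I(U)$ is compact, this set is Borel. It meets every line parallel to $e_j$ in at most one point, so it is null by Fubini. Let $E$ be the union of these countably many sets.

Let $c\notin E$, $b=\operatorname{sgn}(\gamma(s)-c)$, $I=\{i:b_i=0\}$, $j\in I$ and $\varepsilon=\pm1$. Take an arbitrarily small $U\ni s$ on which the signs of the coordinates outside $I$ are constant. Since $c_I\in\gamma_I(U)$, there are $s'\in U$ and $u>0$ with $\gamma_I(s')=(c+u\varepsilon e_j)_I$. The sign vector at $s'$ is $b+\varepsilon e_j$. At most $m$ such steps reach $a$. ∎

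**Proof of Theorem 2.** We show that for $g\in B$,

$$\Psi_{t,\eta}(g)\to\Lambda(g)\qquad\text{as }t\to0,\ \eta/t\to0. \tag{5}$$

The upper bound follows from Lemma 3. Since $\Psi_{t,\eta}\ge\Psi_t\ge0$, it remains to show that $0<u<\Lambda(g)$ implies $\Psi_t(g)>u$ for small $t$.

Choose $s\in\bar S$ and a pair $(i,\varepsilon)$ pivotal at $\operatorname{sgn}(\gamma(s)-c)$ with $\varepsilon g_i(s)>u$. Let $a$ witness pivotality, and put $\sigma=\phi(a+\varepsilon e_i)$. By Lemma 4 we may move $s$ slightly so that $x=\gamma(s)-c$ has sign vector $a$, while still $\varepsilon g_i(s)>u$. Then $\phi(x)=0$. For small $t$ we have $\theta_{tu}(x+tg(s))\succeq a+\varepsilon e_i$. By (F2) and (F3),

$$\sigma\phi(\gamma(s)-c+tg(s))>tu. \tag{6}$$

If $\bar S=S$, this gives $\Psi_t(g)>u$.

If instead $\phi$ is hazard-free, choose a completion $d\in\{\pm1\}^m$ of $a$ with $\phi(d)=-\sigma$. By Lemma 4, $s$ lies in the closure of the open set $\{\operatorname{sgn}(\gamma-c)=d\}$. So $s$ is a limit of points of $S$ at which $\sigma\mu<0$. For fixed $t$, (6) persists at such points near $s$, and again $\Psi_t(g)>u$.

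This proves (5), and Lemma 1 gives $T_n\rightsquigarrow\Lambda(G)$. As $\Lambda$ is Lipschitz and positively homogeneous, Lemma 2 gives the Gaussian statement. ∎

## 5. Proofs of Theorems 3 and 4

We use three standard facts [7]:

- Suprema over definable families are definable.
- A definable function on $(0,1)$ is monotone near $0$.
- A globally subanalytic function $\omega$ with $\omega(0+)=0$ satisfies $|\omega(\eta)|\le\eta^a$ for some $a>0$ and all small $\eta>0$.

In finite dimensions, using monotonicity to obtain directional derivatives is familiar; see [3].

**Proof of Theorem 3.** Let $p\in\mathcal P$. Since $\mu=F_p(\cdot,0)$, the function $t\mapsto\Psi_t(p)$ is definable. It is bounded by $L\|p\|$ and monotone near $0$, so it converges as $t\downarrow0$. All $\Psi_t$ are $L$-Lipschitz, so convergence extends to the closure of $\mathcal P$, and the limit $\Psi$ is $L$-Lipschitz. Lemma 1 gives $T_n\rightsquigarrow\Psi(G)$.

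In the Gaussian case $B$ is a linear space, and the identity $\Psi_t(\lambda g)=\lambda\Psi_{\lambda t}(g)$ for $\lambda>0$ shows that $\Psi$ is positively homogeneous. By Lemma 2, $\Psi(G)$ has no atoms in $(0,\infty)$. ∎

**Proof of Theorem 4(a).** Let $f=\Psi$ in the strongly tame case and $f=\Lambda$ in the other. We claim that

$$\Psi_{\kappa_n}\to f\quad\text{and}\quad\Psi_{\kappa_n,2\eta_n}\to f\qquad\text{on }B. \tag{7}$$

Under the hypotheses of Theorem 2 this follows from (5).

In the strongly tame case, fix $p\in\mathcal P$ and put

$$M(t,\eta)=\max\{(\sigma F_p(s,t))_+:\sigma\mu(s)\le\eta\},\qquad \omega(\eta)=\sup_{0\le t\le1}\big(M(t,\eta)-M(t,0)\big).$$

We first show that $\omega(0+)=0$. Let $\delta_k\downarrow0$ and $t_k\in[0,1]$, and let $(s_k,\sigma_k)$ attain $M(t_k,\delta_k)$. Along a subsequence, $s_k\to s$ and $\sigma_k=\sigma$, with $\sigma\mu(s)\le0$. By uniform continuity,

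$$M(t_k,\delta_k)-M(t_k,0)\le|F_p(s_k,t_k)-F_p(s,t_k)|\to0.$$

Since $\omega$ is globally subanalytic, there is $a>0$ such that for large $n$

$$0\le\Psi_{\kappa_n,2\eta_n}(p)-\Psi_{\kappa_n}(p)\le(2\eta_n)^a/\kappa_n.$$

The right side tends to $0$ by (3). Theorem 3 and the common Lipschitz constant now give (7).

The event $\{L\tau_n\|G_n\|\le\eta_n\}$ has inner probability tending to one. On it,

$$\{\sigma\mu\le0\}\subseteq\{\sigma\hat\mu_n\le\eta_n\}\subseteq\{\sigma\mu\le2\eta_n\},$$

and $\|\Phi(\hat\gamma_n+\kappa_ng)-\Phi(\gamma+\kappa_ng)\|\le\eta_n$ for all $g$. Hence

$$\Psi_{\kappa_n}-\eta_n/\kappa_n\ \le\ \hat\Psi_n\ \le\ \Psi_{\kappa_n,2\eta_n}+\eta_n/\kappa_n .$$

Lemma 1, applied to the two deterministic bounds, gives $\hat q_n\to q(f)=q_\alpha$. If $q_\alpha>0$, it is not an atom of $f(G)$, by Lemma 2. Slutsky's lemma then gives $P(T_n\le\hat q_n)\to1-\alpha$. ∎

**Proof of Theorem 4(b).** Put $f_n=\Lambda^{\gamma^{(n)}}_{\eta_n/2}$. The event $\Omega_n=\{4\tau_n\|G_n\|\le\eta_n\}$ has inner probability tending to one. On it, Lemma 3 and (4) give

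$$T_n\le f_n(G_n),\qquad f_n\le\Lambda^{\hat\gamma_n}_{\eta_n}\le\Lambda^{\gamma^{(n)}}_{2\eta_n}. \tag{8}$$

It suffices to find, within any subsequence, a further subsequence along which the lower limit of the coverage is at least $1-\alpha$. If the supremum defining $f_n$ is empty infinitely often, then $T_n=0\le\tilde q_n$ on $\Omega_n$ for those $n$. So assume that it is never empty.

The $f_n$ are 1-Lipschitz and positively homogeneous, and $B$ is separable. By a diagonal argument, a subsequence converges on $B$ to a function $f$ with the same two properties. Let $\rho^2=\inf_{s,i}\operatorname{Var}G_i(s)$. For $u>0$ we have $P(f_n(G)\ge u)\ge1-N(u/\rho)$, and this passes to the limit $f$. Since $\alpha<1/2$, it follows that $q(f)>0$.

By (8) and Lemma 1, for each $\delta>0$ the lower limit of the coverage along the subsequence is at least $P(f(G)<q(f)-\delta)$. By Lemma 2, this tends to $1-\alpha$ as $\delta\downarrow0$.

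For fixed $\gamma$, (8) and Lemmas 1 and 3 give $\tilde q_n\to q(\Lambda)$. The last claim then follows from Theorem 2 and Slutsky's lemma. ∎

## 6. Proof of Theorem 5

Here $G_n$ has exactly the law of $G$, and every $G(s)$ has the law of a standard normal vector $Z\in\mathbb R^2$. For $0\le\lambda<\infty$ put

$$W_\lambda=\max\Big\{-\min(Z_1,Z_2),\ \min\Big(Z_1,\frac{\lambda Z_1+Z_2}{1+\lambda}\Big)\Big\}.$$

This family runs from $W_0=|\min(Z_1,Z_2)|$ to the limit $W_\infty=\max(|Z_1|,-Z_2)$. None of these variables has an atom, so $\lambda\mapsto P(W_\lambda\le q)$ is continuous on $[0,\infty]$. Its end values are

$$P(W_0\le q)=2N(q)-1,\qquad P(W_\infty\le q)=N(q)(2N(q)-1).$$

**Proof of (a).** Let $w(u)=\sqrt u\,\sin(\log u)$. Define $\gamma(0)=0$ and

$$\gamma_1(s)=-e^{-1/s},\qquad\gamma_2(s)=e^{-1/s+w(1/s)}\qquad(0<s\le1).$$

All derivatives tend to zero at $0$, so $\gamma\in C^\infty[0,1]$.

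The partition of [14] consists of $\{0\}$, where $H=\min(G_1,G_2)$, and $(0,1]$, where $H=G_1$ and $\mu<0$. The two statistics in (1), as computed in [14, Theorem 10], are therefore $W_\infty$ and $W_0$ with $Z=G(0)$. In particular, all cluster points lie in the stated interval.

Put $\ell_n=\log(1/\tau_n)$. Since $w'(u)\to0$ as $u\to\infty$, the sequence $w(\ell_n)$ has increments tending to zero. It is also unbounded in both directions. So for each $\lambda\in(0,\infty)$ there is a subsequence along which $w(\ell_n)\to\log\lambda$.

Parametrize $s>0$ by $r=-\gamma_1(s)/\tau_n$. Then

$$\gamma(s)/\tau_n=\big(-r,\ re^{w(\ell_n-\log r)}\big).$$

For continuous $g$, only $r\le\|g\|$ contributes to $\Psi_{\tau_n}(g)$. On this range $s\to0$ uniformly, and

$$|w(\ell_n-\log r)-w(\ell_n)|\le\delta_n|\log r|,\qquad \delta_n\to0.$$

Thus $\gamma(s)/\tau_n\to(-r,\lambda r)$ uniformly on this range along the subsequence. The sign $\sigma=-1$ is admissible only at $s=0$. By (2) and Lemma 1, $T_n\rightsquigarrow W_\lambda$ along the subsequence.

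Every $P(W_\lambda\le q)$ with $0<\lambda<\infty$ is therefore a cluster point. The set of cluster points is closed, so it is the whole interval. ∎

**Proof of (b).** The Cameron–Martin norm $\|\cdot\|_{\mathcal H}$ of $G$ is equivalent to the Sobolev $H^1$ norm. The Cameron–Martin formula and Cauchy–Schwarz give, for any event $A$ determined by $n$ observations,

$$P_{\gamma+h}(A)\le e^{n\|h\|_{\mathcal H}^2/2}\,P_\gamma(A)^{1/2}. \tag{9}$$

Put $v=(-1,1)$. Let $\mathcal C$ consist of the continuous piecewise linear signals for which there is $z\in(0,1)$ such that $\mu<0$ off $z$ and $\gamma(s)=|s-z|v$ near $z$. This class is nonempty. For $\gamma\in\mathcal C$, (2) gives $T_n\rightsquigarrow W_1$. Let $q_1>0$ be the $(1-\alpha)$-quantile of $W_1$.

*Step 1: a perturbation within $\mathcal C$.* Let $\gamma\in\mathcal C$ have its zero at $z$. We claim that for all small $t>0$, the signal $\gamma-tv$ can be approximated arbitrarily well in $\mathcal H$ by members of $\mathcal C$ with zero at $z'=z+t$.

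Near $z$ this signal equals $(|s-z|-t)v$. For small $t$, its smaller coordinate is negative on $[0,1]$ except at $z\pm t$. Take $0<\delta<t/3$ and make two changes:

- Subtract $(\delta-|s-(z-t)|)_+(1,1)$. This removes the zero at $z-t$.
- On $[z'-3\delta,z']$, replace the signal by the linear interpolant of the values $-3\delta v,\ (-\delta,-\delta),\ \delta v,\ 0$ at the points $z'-3\delta,\ z'-2\delta,\ z'-\delta,\ z'$.

On each of the three new segments one coordinate is negative, except at $z'$. The result equals $|s-z'|v$ near $z'$, so it belongs to $\mathcal C$. Both changes have bounded slopes and supports of length at most $3\delta$. Their $\mathcal H$-norms are therefore $O(\sqrt\delta)$, which proves the claim.

*Step 2: iteration.* Start with any $\gamma^{(1)}\in\mathcal C$. Given $\gamma^{(k)}\in\mathcal C$ with zero $z_k$, choose $n_k$ so large that $t_k=n_k^{-1/2}$ is small enough for Step 1 and:

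- $P_{\gamma^{(k)}}(\check q_{n_k}>q_1+1/k)\le1/k$;
- $\gamma^{(k)}(s)=|s-z_k|v$ on $[z_k-kt_k,z_k+kt_k]\subset[0,1]$;
- $t_k\le t_{k-1}/k$ if $k\ge2$.

Then choose $\gamma^{(k+1)}\in\mathcal C$ with zero $z_{k+1}=z_k+t_k$ and

$$\|\gamma^{(k+1)}-\gamma^{(k)}+t_kv\|_{\mathcal H}\le t_k/k.$$

Since $\sum_{j>k}t_j=o(t_k)$, the signals converge in $\mathcal H$, and hence uniformly, to a continuous $\gamma$ with

$$\|\gamma-\gamma^{(k)}+t_kv\|_{\mathcal H}=o(t_k). \tag{10}$$

Moreover, $z_k$ converges to a point $z$ with $\gamma(z)=0$, and $\mu\le0$ everywhere. By (9) and (10),

$$P_\gamma(\check q_{n_k}>q_1+1/k)\to0. \tag{11}$$

*Step 3: undercoverage at $\gamma$.* For fixed $r\ge0$, (10) gives $\gamma(z_k+rt_k)/t_k\to(r-1)v$. In the definition of $\Psi_{t_k}$, use these points with $\sigma=1$ and the point $z$ with $\sigma=-1$. With $Z=G(z)$, (2) yields

$$\liminf_k\Psi_{t_k}(G)\ge W':=\max\Big\{-\min(Z_1,Z_2),\ \min\Big(Z_1+1,\frac{Z_1+Z_2}2\Big)\Big\}.$$

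By (11) and the reverse Fatou lemma,

$$\limsup_kP_\gamma\big(C_{n_k}(\check q_{n_k})\big)\le P(W'\le q_1).$$

We always have $W'\ge W_1$. On the event $\{\max(0,q_1-1)<Z_1<q_1,\ Z_2>2q_1\}$, which has positive probability, $W_1\le q_1<W'$. Hence

$$P(W'\le q_1)<P(W_1\le q_1)=1-\alpha.\qquad∎$$
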